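\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\e}{\varepsilon}
\newcommand{\va}{{\mathbf a}}
\newcommand{\vu}{{\mathbf u}}
\newcommand{\vn}{{\mathbf n}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[The defect in the exchange of singularities]{The defect in the exchange of singularities at infinity}
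\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how many critical points appear when a singularity at infinity of a polynomial is deformed. We find the exact number if the total space is non-singular, and lower bounds otherwise. In two variables the bound is read off the resolution at infinity, holds for every deformation, and has optimal coefficients $1$ and $2/3$.
\end{abstract}

\maketitle

\section{Introduction}

The Milnor number of a function germ is conserved under deformation. A polynomial $f$ may also have singularities at infinity, as Broughton discovered \cite{Br}. They are measured by the Milnor--L\^e number $\lambda$ of \cite{Pa, ST1}, and this number is not conserved.

Siersma and Tib\u ar \cite[Theorem 5.4]{ST2} considered deformations of constant degree $d$, with fiberwise isolated singularities at infinity and with non-singular total space. They proved that a point at infinity of a fiber attracts affine critical points exactly when $\lambda>0$, and that the total Milnor number $\mu$ of these points then satisfies $\mu>\lambda$. For a possibly singular total space they later obtained the local semi-continuity of $\mu+\lambda$ in constant degree \cite[Theorem 4.2]{ST3}. See \cite{MM} for the global semi-continuity and \cite{Bo} for non-degenerate families of varying degree. These results leave open the question: {\em how large is the defect $\mu-\lambda$?}

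In the setting of \cite{ST2} we show that
\[ \mu=\lambda+d\,\nu, \]
where $\nu$ is a polar number of $f$ which is positive exactly when $\lambda$ is. This is a case of Theorem \ref{t:exact}, which allows a perturbation of any degree. General linear perturbations were counted with polar curves by Maxim and Tib\u ar \cite{MT}.

If the total space is singular, the defect may be smaller. Theorem \ref{t:vert} bounds it from below, in any number of variables, by the dimension of any eigenspace of a vertical monodromy. When this monodromy is scalar, the least possible defect is exactly $\nu$.

Our main result, Theorem \ref{t:plane}, is a finer bound in two variables. In the minimal resolution of $f$ at infinity, let $\rho$ be the ramification of the dicritical components over a given value, and let $l$ be the number of components at infinity on which $f$ is constant with this value. We prove that
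\[ \mu+\lambda+\rho+\tfrac23\, l \]
cannot increase under specialisation. When the statement is phrased with Euler characteristics, it needs no hypothesis on the singularities or on the degree. In particular, if a singularity at infinity is deformed into affine critical points only, then
\[ \mu\ \ge\ \lambda+\rho+\tfrac23\, l . \]
For instance, $x+x^ky$ has $\lambda=1$ for all $k\ge2$, but removing its singularity at infinity creates at least $(2k+1)/3$ critical points. Neither of the coefficients $1$ and $2/3$ can be raised, even in this last inequality (\S\ref{s:ex}). We do not have an analogue of the term $l$ in more than two variables, and we do not determine the least defect of every individual polynomial.

The proof follows the solid tori $\{|y|=R,\ |f_s|\le\delta\}$ as $R$ grows. They change by cabling or by merging along a surface, and we compare each change with the lengths of Hirzebruch--Jung continued fractions. Cutting a space according to the Puiseux exponents of a discriminant is the method of L\^e, Michel and Weber \cite{LMW}. The description of curves at infinity by cabling is due to Neumann \cite{Ne}.

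\section{Invariants at infinity}\label{s:inv}

Let $f:\bC^n\to\bC$ have degree $d\ge2$, let $X_t\subset\bP^n$ be the closure of $\{f=t\}$, and let $H^\infty$ be the hyperplane at infinity. Suppose that $p\in H^\infty$ is an isolated singular point of $X_{t_0}$. We take $p$ to be the direction of the $x_1$-axis and use the coordinates $z=1/x_1$, $v=(x_2/x_1,\dots,x_n/x_1)$. Then $f=g(z,v)/z^d$ and $X_t=\{g-tz^d=0\}$. The {\em Milnor--L\^e number} is
\[ \lambda_{p,t_0}=\mu(X_{t_0},p)-\mu(X_t,p),\qquad t \mbox{ generic}. \]
If it is positive, $(p,t_0)$ is a {\em singularity at infinity}.

Let $\Gamma$ be the germ at $(0,0,t_0)$ of the closure of $\{z\neq0,\ f_v=0,\ f=t\}$, with the multiplicities given by these equations. It is a curve or empty, as we check in \S\ref{s:crit}. We set
\[ \nu_{p,t_0}=\Gamma\cdot\{z=0\}. \]
This counts the critical points of $f|_{x_1=c}$ which tend to $p$, with value tending to $t_0$, as $c\to\infty$.

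A {\em deformation} of $f$ is a polynomial $P(x,s)=f_s(x)$ with coefficients in $\bC\{s\}$ and with $f_0=f$. We write $\mu_{p,t_0}(P)$ for the total Milnor number of the critical points $a$ of $f_s$ such that $(a,f_s(a))\to(p,t_0)$ as $s\to0$.

Throughout, $D=\{|t|\le\delta\}$, and $\chi$ is the Euler characteristic with compact supports. Let $U\subset\bC^n$ be semi-algebraic, and suppose that $\chi_t=\chi(U\cap f^{-1}(t))$ is constant on $D$ outside finitely many interior points. By additivity,
\begin{equation}\label{eq:euler}
\chi(U\cap f^{-1}(D))-\chi_\delta=\sum_{t\in D}(\chi_t-\chi_\delta).
\end{equation}
Suppose moreover that $U$ is the affine part of a compact region $\bar U\subset\bP^n$, in which the $X_t$, $t\in D$, have isolated singularities and are transverse to the boundary. Then $\chi(X_t\cap\bar U)$ exceeds the Euler characteristic of a smoothing by $(-1)^n$ times the sum of its Milnor numbers. Since $X_t\cap H^\infty$ is independent of $t$, we get
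\begin{equation}\label{eq:local}
(-1)^n\sum_{t\in D}(\chi_t-\chi_\delta)=\sum\mu+\sum\lambda .
\end{equation}
The sums on the right run over the critical points and the singularities at infinity in $\bar U$ with values in $D$.

\section{The critical locus of a transversal deformation}\label{s:crit}

The next formula is a counterpart at infinity of the L\^e--Yomdin formula, cf.\ \cite{Si}.

\begin{theorem}\label{t:exact}
Let $p\in H^\infty$ be an isolated singular point of $X_{t_0}$. Let $P=f+s\psi(x,s)$, where $\psi$ has degree $k\ge1$ in $x$ and the degree $k$ part of $\psi(\cdot,0)$ does not vanish at $p$. Then the critical points of $f_s$ which tend to $(p,t_0)$ are isolated, and
\[ \mu_{p,t_0}(P)=\lambda_{p,t_0}+k\,\nu_{p,t_0}. \]
Moreover, $\nu_{p,t_0}>0$ if and only if $\lambda_{p,t_0}>0$.
\end{theorem}

\begin{proof}
Write $\psi=z^{-k}u(z,v,s)$ with $u$ a unit, and substitute $s=wz^k$. Then $P$ becomes $\Phi=f+w\,u(z,v,wz^k)$. The function $G=z^d\Phi$ is holomorphic and $\Phi_w=u+su_s$ is a unit. In the space of $(z,v,w,t)$, let $S$ be the germ at $(0,0,0,t_0)$ of the closure of $\{z\ne0,\ \Phi_v=0,\ \Phi=t\}$, with multiplicities. If $S$ is empty, all intersection numbers below are zero. On $S$ we have
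\begin{equation}\label{eq:dt}
dt=\Phi_z\,dz+\Phi_w\,dw .
\end{equation}

We first show that $S$ is a surface, finite over the $(z,w)$-plane. Take an arc in $S\setminus\{z=0\}$ tending to a point of $\{z=0\}$. Differentiating $G=tz^d$ along it and using $G_v=0$, $G_w=O(z^d)$, we get $G_z\to0$. So the limit point is singular on $X_{t_0}$, and it has $v=0$. Hence $(z,w,t)$ is finite on $S$. Each component of $S$ has dimension at least $2$, and thus exactly $2$ by (\ref{eq:dt}).

Suppose that $S$ contains the $t$-axis. Above a general point of this axis, the normalisation of $S$ has coordinates $(\xi,t)$ with $z=\xi^a$ and $w=O(\xi)$. Then (\ref{eq:dt}) gives $1=\Phi_w\,\partial w/\partial t=O(\xi)$, which is absurd. So $(z,w)$ is finite on $S$, and $S\cdot\{w=0\}=\Gamma$.

By (\ref{eq:dt}), the function $\Theta=z\Phi_z$ equals $z\,\partial t/\partial z$ on $S$. At a general point of $\{z=0\}$, the normalisation has coordinates $(\xi,w)$ with $z=\xi^a$, and there $\Theta=\frac1a\xi\,\partial t/\partial\xi$. So $\Theta$ is holomorphic on the normalisation and vanishes on $\{z=0\}$. The critical points of the $f_s$ are cut out on $S$ by the derivative in $z$ at fixed $s$. They form the cycle
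\[ Z=S\cdot\{\Theta-kw\Phi_w=0\}. \]
On a branch of $\Gamma$ the function $t$ is not constant, since otherwise the branch would be singular on $X_{t_0}$. Hence $\ord\Theta=\ord(t-t_0)$ on it. We obtain
\[ Z\cdot\{z=0\}=S\cdot\{w=0\}\cdot\{z=0\}=\nu_{p,t_0},\qquad
Z\cdot\{w=0\}=\Gamma\cdot\{t=t_0\}. \]

Along any arc of critical points tending to $(p,t_0)$ as $s\to0$, we have $dt=z^{-k}(u+su_s)\,ds$. Therefore
\begin{equation}\label{eq:ord}
\ord(t-t_0)=\ord s-k\ord z=\ord w .
\end{equation}
So $w\to0$ and the arc lies in $Z$. It follows that these critical points are isolated and that
\[ \mu_{p,t_0}(P)=Z\cdot\{wz^k=0\}=\Gamma\cdot\{t=t_0\}+k\,\nu_{p,t_0}. \]

Both claims now follow from the known formula $\lambda_{p,t_0}=\Gamma\cdot\{t=t_0\}$ of \cite{ST1}, which we can recover by taking $\psi=-x_1^d$. In that case $Z$ consists of the critical points of the functions $g-tz^d$ other than $p$. So $Z\cdot\{t=t_0\}=\lambda_{p,t_0}$ by conservation of the Milnor number, and this equals $Z\cdot\{w=0\}$ by (\ref{eq:ord}).
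\end{proof}

By \cite[Proposition 3.3]{ST2}, a non-singular total space gives our condition on $\psi$ with $k=d$. Hence:

\begin{corollary}
Under the hypotheses of \cite[Theorem 5.4]{ST2}, the defect $\mu_{p,t_0}(P)-\lambda_{p,t_0}$ equals $d\,\nu_{p,t_0}$. It is independent of the deformation, and it is a positive multiple of $d$ if $\lambda_{p,t_0}>0$. \qed
\end{corollary}

In \cite[Examples 8.1 and 8.3]{ST2} this reads $4=1+3$ and $7=2+5$.

\section{Vertical monodromy}\label{s:vert}

Assume now that $p$ is an isolated singular point of both $X_{t_0}$ and $X_{t_0}\cap H^\infty$, and take $t_0=0$. Let $B$ be a closed Milnor ball for $g(0,\cdot)$. For $A\subset\bC^*$, put
\[ T_A=\{z\in A,\ v\in B,\ |f|\le\delta\},\qquad F_A=T_A\cap\{f=\delta\}. \]
Fix a field $\bK$ and $\zeta\in\bK^*$. For $0<|z|\ll\delta\ll1$, the fibers of $f(z,\cdot)$ over $D$ are transverse to $\partial B$. So $H_*(T_z,F_z;\bK)$ is concentrated in degree $n-1$ and has dimension $\nu_{p,t_0}$. Turning $z$ around $0$ gives an automorphism $\tau$ of this space, which we call the {\em vertical monodromy} by analogy with \cite{Si}. Put $\kappa_{p,t_0}=\dim\ker(\tau-\zeta)$.

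\begin{theorem}\label{t:vert}
For every deformation $P$ of constant degree and small $s\ne0$,
\[ (\lambda+\kappa)_{p,t_0}(f)\ \le\ \mu_{p,t_0}(P)+\sum(\lambda+\kappa)_{q,t}(f_s), \]
where the sum is over the singularities at infinity of $f_s$ which tend to $(p,t_0)$.
\end{theorem}

\begin{proof}
Choose $\e$ such that the slices of $X_0$ at $0<|z|\le\e$ are smooth in $B$, and such that the slices of the closure of $\{f_s=t\}$ are transverse to $\partial B$ for $|z|\le\e$ and small $s,t$. Then choose $\e\gg\delta\gg\e_0\gg|s|\gg\e_1>0$.

From now on $T$ and $F$ refer to $f_s$. Let $A=\{\e_1\le|z|\le\e_0\}$ and $C_i=\{|z|=\e_i\}$. Over $\e_0\le|z|\le\e$, the pair $(T,F)$ is isotopic to that of $f$. The pair of $f$ is a bundle over $0<|z|\le\e_0$, and that of $f_s$ is a bundle over $0<|z|\le\e_1$. Applying (\ref{eq:euler}) and (\ref{eq:local}) to both polynomials, we get
\[ N:=(-1)^n\chi(T_A,F_A)=\mu_{p,0}(P)+\sum\lambda_{q,t}(f_s)-\lambda_{p,0}(f). \]
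Use as coefficients the rank one local system with monodromy $\zeta^{-1}$ around $z=0$. By the Wang sequence and excision, $H_n(T_{C_i},F_{C_i})$ has dimension $\kappa_{p,0}(f)$ for $i=0$ and $\sum\kappa_{q,t}(f_s)$ for $i=1$.

We claim that $H_k(T_A,F_A\cup T_{C_i})=0$ for $k\neq n$. The interior of $T_A$ is Stein, and a collar of $T_{C_i}$ is a sublevel set of the pluriharmonic function $\pm\log|z|$. Adding a steep convex function of $\pm\log|z|$ to a strictly plurisubharmonic exhaustion, the Morse argument of \cite{AF} gives $H_k(T_A,T_{C_i})=0$ for $k>n$. Likewise $H_k(F_A,F_{C_i})=0$ for $k>n-1$. This proves the claim for $k>n$, for any local system.

The boundary of $T_A$ consists of $T_{C_0}$, $T_{C_1}$, the parts $Y_\pm$ over two halves of $\partial D$, and the part in $\partial B$. Each $Y_\pm$ is a trivial fibration over an arc, and the part in $\partial B$ is a trivial fibration over $D$, compatibly with $z$. So Lefschetz duality identifies $H_k(T_A,Y_+\cup T_{C_i})$ with $H^{2n-k}(T_A,Y_-\cup T_{C_{1-i}})$. This proves the claim for $k<n$.

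By the claim, $H_n(T_{C_0},F_{C_0})$ injects into $H_n(T_A,F_A)$, and $H_n(T_A,F_A\cup T_{C_1})$ has dimension $N$. The exact sequence of the triple now gives
\[ \kappa_{p,0}(f)\le\dim H_n(T_A,F_A)\le N+\sum\kappa_{q,t}(f_s). \qedhere \]
\end{proof}

\begin{corollary}\label{c:min}
Consider the deformations of constant degree in which no singularity at infinity tends to $(p,t_0)$. The least value of $\mu_{p,t_0}(P)$ among them lies between $(\lambda+\kappa)_{p,t_0}$ and $(\lambda+\nu)_{p,t_0}$. It equals $(\lambda+\nu)_{p,t_0}$ if $\tau$ is scalar over some field.
\end{corollary}

\begin{proof}
The polynomial $f+sx_1$ has the same polar curve $\{f_v=0\}$ as $f$. For small $s\ne0$ it tends to $\infty$ on each branch at $p$, so it has no singularity at infinity near $p$. Apply Theorem \ref{t:exact} with $k=1$.
\end{proof}

\section{Solid tori and the resolution at infinity}\label{s:tori}

Let now $f(x,y)$ be any non-constant polynomial in two variables. Resolve the base points of its pencil in $\bP^2$ by the minimal sequence of blow-ups, and let $\bar f$ be the resulting map to $\bP^1$. A component of the divisor at infinity is {\em dicritical} if $\bar f$ is not constant on it.

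\begin{definition}
For $t\in\bC$, let $l_t$ be the number of components at infinity on which $\bar f\equiv t$. Let $\rho_t=\sum(e_q-1)$, where $q$ runs over the points of the dicritical components $E$ with $\bar f(q)=t$, and $e_q$ is the local degree of $\bar f|_E$. The contributions lying over $p\in H^\infty$ are denoted by $l_{p,t}$ and $\rho_{p,t}$.
\end{definition}

We use the following theorem of L\^e and Weber \cite{LW}. The components at infinity on which $\bar f\not\equiv\infty$ form disjoint linear chains $E_0,E_1,\dots,E_l$. In each chain, $E_0$ is dicritical and meets $\bar f^{-1}(\infty)$ in a single point, and $\bar f$ is constant on the other components. By minimality, $a_i=-E_i^2\ge2$ for $i\ge1$.

For $\theta\in\bQ\setminus\bZ$, let $L(\theta)$ be the length of the continued fraction
\[ 1/(\lceil\theta\rceil-\theta)=[b_1,\dots,b_L]=b_1-1/(b_2-1/\cdots),\qquad b_i\ge2 . \]
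Put $L=0$ on $\bZ$. For integers $M\ge1$ and $b$, define the {\em weight}
\[ \omega(M,b)=\gcd(M,b)-1+\tfrac23L(b/M). \]
It depends only on $M$ and on $b$ modulo $M$.

Choose linear coordinates such that $x^{\deg f}$ occurs in $f$. Then $(y,f):\bC^2\to\bC^2$ is finite, with branch curve $\cB=\{\disc_x(f-t)=0\}$. For $A\subset\bC$ we now write
\[ T_A=\{y\in A,\ |f|\le\delta\},\quad F_A=T_A\cap\{f=\delta\},\quad N(A)=\chi(T_A)-\chi(F_A). \]
By the maximum principle, each $T_y$ has contractible components, and its interior is a disjoint union of open discs.

Call a circle $C\subset\bC$ {\em admissible} if $C\times\partial D$ misses $\cB$. Then each component $V$ of $T_C$ is a solid torus. Let $M$ be the degree of $f:\partial V\to\partial D$ on the oriented boundary of a disc of $T_y$. Let $b$ be its degree on a longitude, oriented so as to cover $C$ positively. We call $(M,b)$ the {\em type} of $V$, and we write $W(C)$ for the sum of the weights of the components of $T_C$.

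\begin{lemma}\label{l:dict}
Suppose that $\rho_t=l_t=0$ on $\partial D$. For large $R$, the circle $C=\{|y|=R\}$ is admissible and $W(C)=\sum_{t\in D}(\rho_t+\frac23l_t)$. The same holds locally at each $p\in H^\infty$, for any linear form $y$ not vanishing at $p$.
\end{lemma}

\begin{proof}
Since $\bar f|_{E_0}$ has a single pole, a connected component of $\bar f^{-1}(D)\setminus\bC^2$ consists of a disc in some $E_0$ and a possibly empty chain $E_1,\dots,E_l$. If the disc has degree $e$ over $D$, its total ramification is $e-1$. Near this component, $1/y$ vanishes exactly on the divisor at infinity. So it gives one torus $V$, the boundary of the plumbing along the chain.

Let $E_{l+1}$ be a small curve transverse to $E_l$ at a general point; it cuts out the core of $V$. The meridians $\mathbf m_i$ of the $E_i$ give classes in $H_1(\partial V)$, with $\mathbf m_{i-1}+\mathbf m_{i+1}=a_i\mathbf m_i$ for $1\le i\le l$. The meridian of $V$ is $\mathbf m_{l+1}$, and $-\mathbf m_l$ is a positive longitude because $y$ has a pole on $E_l$. The class $\mathbf m_1$ lifts the boundary of the disc. So the degrees $n_i$ of $f|_{\partial V}$ on these classes satisfy $n_0=0$, $n_1=e$ and $n_{i+1}=a_in_i-n_{i-1}$. The type is $(n_{l+1},-n_l)$, its gcd is $e$, and $n_{l+1}/n_l=[a_l,\dots,a_1]$ if $l>0$. Hence its weight is $e-1+\frac23l$.
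\end{proof}

\section{Inequalities for the weight}\label{s:arith}

The numerator of $[b_1,\dots,b_L]$ increases with each $b_i$. It is $L+1$ if all $b_i=2$, and at least $2L+1$ otherwise. So for a reduced fraction $b/m$ with $0<b<m$, we have $L(b/m)=m-1$ if $b=1$, and $L(b/m)\le(m-1)/2$ if $b>1$. In particular $\omega(M,b)\le M-1$. The constant $2/3$ is dictated by the next lemma.

\begin{lemma}\label{l:three}
$\omega(h,b_1)+\omega(h,b_2)\le\omega(h,b_1+b_2)+h-1$.
\end{lemma}

\begin{proof}
Work modulo $h$. The claim is clear if $b_1$, $b_2$ or $b_1+b_2$ is $0$. Otherwise the right side is at least $h-\frac13$. We have
\[ \omega(h,1)=\tfrac23(h-1),\qquad \omega(h,\tfrac h2)=\tfrac h2-\tfrac13 . \]
For any other $b\ne0$, put $e=\gcd(h,b)$ and $m=h/e$. If $e=1$, then $\omega(h,b)\le(h-1)/3$. If $e\ge2$, then $m\ge3$ and $3\omega(h,b)\le2m+3e-5\le h+1$, because $(e-2)(m-3)\ge0$.

Thus $\omega(h,b)\le\frac h2-\frac13$ for $b\ne0,1$, which settles the case $b_1,b_2\ne1$. If $b_1=1$ and $b_2\neq1,h/2$, the left side is at most $\frac23(h-1)+\frac13(h+1)=h-\frac13$.

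For $b_1=b_2=1$ we need $\omega(h,2)\ge(h-1)/3$. For odd $h$ there is equality, as $h/(h-2)=[2,\dots,2,3]$. For even $h$ we have $\omega(h,2)=(h+1)/3$.

For $h=2k$, $b_1=1$, $b_2=k$ we need $\omega(2k,k+1)\ge k/3$. For even $k$, the fraction $2k/(k-1)$ is $[4]$ or $[3,2,\dots,2,3]$, of length $k/2$. For odd $k$, it is $[3,2,\dots,2]$, of length $(k-1)/2$, and the gcd is $2$. The bound holds in both cases.
\end{proof}

Consider rational rays $Q\le Q'$, ordered counterclockwise and making an angle at most $\pi$. Let $\dist(Q,Q')$ be the least number of unimodular cones into which this angle can be divided. A non-zero vector stands for its ray. We recall from \cite[\S2.6]{Fu} that $\dist((1,\theta),(0,1))=L(\theta)+1$. A unimodular cone in the open right half-plane has no ray of integer slope in its interior. So for integers $j\le\theta\le k$,
\begin{equation}\label{eq:dist}
\begin{aligned}
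\dist((1,\theta),(1,k))&=L(\theta)+k-\lceil\theta\rceil,\\
\dist((1,j),(1,\theta))&=L(-\theta)+\lfloor\theta\rfloor-j .
\end{aligned}
\end{equation}

\begin{lemma}\label{l:quad}
Let $Q_1\le Q_2\le Q_3\le Q_4$ span an angle at most $\pi$. Then
\[ \dist(Q_1,Q_4)+\dist(Q_2,Q_3)\le\dist(Q_1,Q_3)+\dist(Q_2,Q_4), \]
unless $Q_4=-Q_1$ and two distinct rays in $[Q_2,Q_3]$ form unimodular cones with $Q_4$.
\end{lemma}

\begin{proof}
Take minimal subdivisions of $[Q_1,Q_3]$ and $[Q_2,Q_4]$. If they share a ray, exchange their parts beyond it. Otherwise they contain cones $[U,V]$ and $[U',V']$, with primitive generators, such that $U<Q_2\le U'<V\le Q_3$ and $V<V'$. In the basis $U,V$ we have $U'=(a,b)$ and $V'=(-c,e)$, with $a,b,c\ge1$ and $e\ge0$. Then $ae+bc=1$ forces $V'=-U$, which is the exceptional case.
\end{proof}

We extend the weight by $\omega(0,b)=-b$.

\begin{lemma}\label{l:cable}
Let $\vu=(-\alpha,\beta)$ be primitive with $\alpha\ge1$. Let $\va=(M,b)$ and $\va'=\va+m\vu=(m_0,b_0)$, with $m\ge1$ and $m_0\ge0$. If $h=\det(\va,\vu)\neq0$, then
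\[ \operatorname{sign}(h)\,\big(\omega(\va)-\omega(\va')-\omega(m,h)\big)\le|h|. \]
\end{lemma}

\begin{proof}
Denote the left side by $J$. Let $e,e',e''$ be the gcd's of $\va$, $\va'$ and $(m,h)$. Put $\vn=(0,1)$ and $\ell(\cdot)=\dist(\cdot,\vn)-1$, so that $\ell(\va)=L(b/M)$.

Let $h>0$. Then $\va<\va'\le\vn<\vu$. An element of $SL_2(\bZ)$ taking $\vu$ to $\vn$ takes $\va,\va'$ to $(h,a),(h,a+m)$ for some $a$. We have
\[ \ell(\va)-\ell(\va')\le\dist(\va,\va')\le L(\tfrac ah)+L(-\tfrac{a+m}h)+\lfloor\tfrac mh\rfloor . \]
This follows from (\ref{eq:dist}) if an integer lies in $[\frac ah,\frac{a+m}h]$. Otherwise it follows from Lemma \ref{l:quad}, with the neighbouring integer slopes as $Q_1,Q_4$. Reflection in the diagonal and (\ref{eq:dist}) give $L(\frac hm)+1=L(-\frac mh)+\lfloor\frac mh\rfloor$. Lemma \ref{l:three}, with $b_1=a$ and $b_2=-a-m$, now yields
\[ \tfrac23\big(\ell(\va)-\ell(\va')-L(\tfrac hm)\big)\le h-e-e'+e''+\tfrac23 . \]
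If $m_0>0$, this gives $J\le h-2e'+\frac53<h$. If $m_0=0$, then $\ell(\va')=-1$ and $\omega(\va')=-e'$, so $J\le h$.

Let $h=-h'<0$. Then $-\vn\le\va'<\va<-\vu<\vn$. An element of $SL_2(\bZ)$ taking $-\vu$ to $\vn$ takes $\va',\va$ to $(h',a),(h',a+m)$. Apply Lemma \ref{l:quad} to $\va',\va,-\vu,\vn$. Outside its exceptional case,
\[ \ell(\va')-\ell(\va)\le L(\tfrac a{h'})-L(\tfrac{a+m}{h'}). \]
Also $L(\frac hm)\le\dist((m,h),(1,0))=L(\frac m{h'})+1$. Lemma \ref{l:three}, with $b_1=a$ and $b_2=m$, yields
\[ \tfrac23\big(\ell(\va')-\ell(\va)+L(\tfrac hm)\big)\le h'-e'-e''+e+\tfrac23 . \]
If $m_0>0$, this gives $J\le h'-\frac13$. If $m_0=0$, then $\ell(\va')\ge1$ and $\omega(\va')=e'$, so $J\le h'$.

In the exceptional case, $m_0=0$, $M=m\alpha$ and $\omega(\va')=h'/\alpha$. The slopes of $\va$ and $-\vu$ differ by at least $1$, so $h'\ge M\alpha=m\alpha^2$. If $\alpha\ge2$, then $J\le h'/\alpha+m\le h'$. If $\alpha=1$, then $M=m$ and $b\equiv h$ modulo $m$, so $J=h'$.
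\end{proof}

\section{The exchange in two variables}\label{s:plane}

In the next two lemmas, $\partial D$ contains no critical value of $f$.

\begin{lemma}\label{l:disc}
Let $A$ be a closed disc with admissible boundary. Then each component of $T_A$ makes a non-negative contribution to $N(A)+W(\partial A)$.
\end{lemma}

\begin{proof}
Let $T$ be a component and let $Y=T\cap\{|f|=\delta\}$. We use rational coefficients and the Leray spectral sequence of $y$. The fibers of $T$ have contractible components, so $H^i(T)=0$ for $i\ge3$. The fibers of $T\setminus Y$ are unions of open discs, so $H^i(T,Y)=H^i_c(T\setminus Y)=0$ for $i\le1$. Thus $Y$ is connected and $H_1(Y)\to H_1(T)$ is onto. This map kills the meridian of a boundary torus, on which $f$ has positive degree. Hence $b_1(T)\le b_1(Y)-1$.

The fiber $F$ of the fibration $Y\to\partial D$ consists of $g$ copies of a connected surface $F'$ with boundary, and $b_1(Y)\le b_1(F')+1$. So $\chi(T)\ge\chi(F')$, and
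\[ \chi(T)-\chi(F)\ge(1-g)\chi(F')\ge1-g . \]
Finally, $g$ divides the degree of $f$ on every loop in $Y$. So each boundary torus has weight at least $g-1$.
\end{proof}

\begin{lemma}\label{l:holes}
Let $A$ be a closed annulus with inner circle $C_0$ and outer circle $C_1$. Suppose that $\cB\cap(A\times\partial D)$ lies over the interiors of disjoint closed discs $A_i$ inside $A$. Then
\begin{equation}\label{eq:step}
N(A)\ge W(C_0)-W(C_1).
\end{equation}
\end{lemma}

\begin{proof}
Let $A^\circ$ be $A$ minus the interiors of the $A_i$. A component of $T_{A^\circ}$ is a disc bundle over a connected unramified covering $S$ of $A^\circ$. If its discs have degree $M$, it contributes $-(M-1)\chi(S)$ to $N(A^\circ)$.

Call a boundary circle of $S$ outer if it lies over $C_1$, and inner otherwise. If there are $r_0$ inner and $r_1$ outer circles, then $-\chi(S)\ge r_0+r_1-2$. If $r_1\ge2$, the contribution is at least $r_0(M-1)$, which bounds the sum of the inner weights. If $r_1=1$, take the longitudes from a section of the boundary circle bundle over $S$. Then the outer $b$ is the sum of the inner ones. By Lemma \ref{l:three}, the sum of the inner weights exceeds the outer weight by at most $(r_0-1)(M-1)$.

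Altogether $N(A^\circ)\ge W(C_0)+\sum W(\partial A_i)-W(C_1)$. It remains to add the inequalities of Lemma \ref{l:disc} for the $A_i$.
\end{proof}

Let $F_{\rm gen}$ be the general fiber of $f$, and put
\[ I_t(f)=\chi(f^{-1}(t))-\chi(F_{\rm gen})+\rho_t+\tfrac23l_t . \]
For a reduced fiber, the difference of Euler characteristics is the total $\mu+\lambda$ of that fiber, by (\ref{eq:local}).

\begin{theorem}\label{t:plane}
Let $P$ be any deformation of a non-constant polynomial $f$ in two variables, let $t_0\in\bC$, and let $s\neq0$ be small.

{\rm(a)} We have $I_{t_0}(f)\le\sum I_t(f_s)$, where the sum is over the values $t$ which tend to $t_0$ as $s\to0$.

{\rm(b)} If the degree is constant and $f^{-1}(t_0)$ is reduced, then at each $p\in H^\infty$,
\[ (\lambda+\rho+\tfrac23l)_{p,t_0}(f)\ \le\ \mu_{p,t_0}(P)+\sum_{(q,t)\to(p,t_0)}(\lambda+\rho+\tfrac23l)_{q,t}(f_s). \]
\end{theorem}

\begin{proof}
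Take $t_0=0$, and choose coordinates such that $x^{\deg f_s}$ occurs in $f_s$ for all small $s$, including $s=0$. The symbols $T,F,\cB,N,W$ refer to $f_s$.

{\em The branch curve.} Let $\Delta\in\bC\{s\}[y,t]$ be the square-free part of $\disc_x(P-t)$. Let $E(s,t)\not\equiv0$ be the product of its leading coefficient and its discriminant with respect to $y$. Where $E\neq0$, the curve $\cB$ is a finite unramified covering of the $t$-line. Such a $t$ is a regular value with $I_t(f_s)=0$.

We let first $s\to0$ and then $\delta\to0$, keeping $|t|/\delta$ in a fixed compact subset of $(0,\infty)$. In this limit, every non-zero element of $\bC\{s\}[t]$ has the form $s^it^j(c+o(1))$ with $c\neq0$. In particular $E\ne0$. By the Newton polygon for the lexicographic valuation $(i,j)$, the non-zero roots of $\Delta$ have the form
\begin{equation}\label{eq:roots}
y=s^{-a}t^\gamma(c+o(1)),
\end{equation}
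for finitely many $(a,\gamma,c)\in\bQ^2\times\bC^*$ and suitable determinations of the powers. They are locally holomorphic in $t$, so Cauchy's estimate gives
\begin{equation}\label{eq:speed}
d\log y/d\log t=\gamma+o(1).
\end{equation}

For an admissible radius $R$, put $\Lambda(R)=N(\{|y|\le R\})+W(\{|y|=R\})$. By (\ref{eq:euler}) and Lemma \ref{l:dict}, $\Lambda(R)=\sum_{t\in D}I_t(f_s)$ for very large $R$.

Choose $R_0$, depending on $\delta$ but not on $s$, so large that the same expression for $f$ equals $I_0(f)$ and that all roots with $a\le0$ lie in $|y|<R_0/2$. Over $|y|\le R_0$, the set $T$ consists of a small perturbation of the corresponding set for $f$ and, if the degree jumps, possibly of further components far away. Applying Lemma \ref{l:disc} to the latter, we get $\Lambda(R_0)\ge I_0(f)$.

Fix $K$ with $2/K<|c|<K/2$ for all $c$. For each pair $(a,\gamma)$ with $a>0$, put $r=|s|^{-a}\delta^\gamma$ and $A=\{r/K\le|y|\le Kr\}$. These annuli are disjoint, they lie beyond $R_0$, and $\Lambda$ is constant between them. So (a) follows once we prove (\ref{eq:step}) for each of them. If $\gamma=0$, Lemma \ref{l:holes} applies by (\ref{eq:roots}). Assume from now on that $\gamma\ne0$.

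{\em Computation of $N(A)$.} Let $j(y)$ be the number of critical points of $f_s(\cdot,y)$ with value in $D$, counted with multiplicity. Then $\chi(T_y)=\deg f_s-j(y)$. By (\ref{eq:speed}), along a radial segment of $A$ the critical values cross $\partial D$ in one direction only. So $j$ is monotone and upper semi-continuous there. The part of $T_A$ over the segment thus has the Euler characteristic of the fiber at the end where $j$ is largest. This does not depend on the segment, and so $\chi(T_A)=0$.

Let $(i_0,j_0)$ and $(i_1,j_1)$ be the winding numbers of $\disc_x(f_s-t)$ in $y$ and in $t$ on the tori $C_0\times\partial D$ and $C_1\times\partial D$. Then $j_0,j_1$ are the values of $j$ on $C_0,C_1$, and $-\chi(F_A)=i_1-i_0$ by Riemann--Hurwitz. Consider the periodic flow
\begin{equation}\label{eq:flow}
(y,t)\mapsto(e^{i\theta}y,\ e^{i\theta/\gamma}t).
\end{equation}
By (\ref{eq:roots}), $\cB\cap(A\times\partial D)$ lies in thin tubes around finitely many orbits. So an orbit can be moved from one torus to the other without meeting $\cB$. This gives $i_0+j_0/\gamma=i_1+j_1/\gamma$, and hence
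\begin{equation}\label{eq:N}
N(A)=(j_0-j_1)/\gamma .
\end{equation}

{\em The cabling.} Vary the radius of $C_0$ or $C_1$ together with the radius of $D$, keeping $|y|/|t|^\gamma$ fixed. The circle stays admissible, so the types do not change. In this way both families of tori can be placed over $C=\{|y|=r\}$, with discs of radii $K^{\pm1/|\gamma|}\delta$. We obtain {\em large} tori containing {\em small} ones. The large tori come from $C_0$ if $\gamma>0$, and from $C_1$ if $\gamma<0$.

Let $V$ be a large torus, of type $(M,b)$ and of degree $k$ over $C$. Between the two radii, the part of $\cB$ over $C$ lies in thin invariant tubes, which meet each line $y={\rm const}$ in disjoint round discs. The preimages of these discs are unions of discs. Remove from $V$ the small tori and the preimages of the tubes. The flow (\ref{eq:flow}) lifts to a periodic flow on what remains.

The first return map on a meridian disc with holes is periodic and preserves orientation. Extend it over the holes by coning. By the Brouwer--Ker\'ekj\'art\'o theorem, it is conjugate to a rotation, say of order $\alpha$. So $V$ is a standard Seifert fibered solid torus, and the small tori are fibered neighbourhoods of orbits.

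A regular orbit has class $\beta\cdot{\rm meridian}+\alpha\cdot{\rm longitude}$, with $\gcd(\alpha,\beta)=1$. The degree of $f_s$ on it is
\[ h=\beta M+\alpha b=\alpha k/\gamma . \]
Let $V_1,\dots,V_g$ be the small tori away from the core. On each of them the orbit is a longitude, so $V_i$ has type $(m_i,h)$. Put
\[ (m_0,b_0)=(M,b)+(m_1+\dots+m_g)(-\alpha,\beta). \]
If a small torus $V_0$ surrounds the core, then $(m_0,b_0)$ is its type. Indeed, the degrees of the small discs add up to $M$, and $f_s$ has degree $h$ on the orbits in $\partial V_0$. If there is no such torus, then $m_0=0$ and $b_0=h/\alpha$.

A meridian disc of $V$ contains $g\alpha+1$ small discs in the first case and $g\alpha$ in the second. By Riemann--Hurwitz, it has one critical point fewer than this outside the small discs. So the contribution of $V$ to (\ref{eq:N}) is $g|h|$ in the first case and $g|h|-|h|/\alpha$ in the second. On the other hand, $g$ applications of Lemma \ref{l:cable} give
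\[ \operatorname{sign}(\gamma)\Big(\omega(M,b)-\omega(m_0,b_0)-\sum_{i=1}^g\omega(m_i,h)\Big)\le g|h| . \]
In the second case $\omega(m_0,b_0)=-h/\alpha$. Summing over $V$ therefore gives (\ref{eq:step}), and (a) is proved.

{\em Proof of {\rm(b)}.} Since $f^{-1}(0)$ is reduced, we can choose $R'$, before $\delta$, such that $y$ is unramified on this fiber over $|y|\ge R'$. Since the degree is constant, for large $R'$ and small $s$ the set $\{|y|\ge R',\ |f_s|\le1\}$ splits into disjoint parts, one near each point of $X_0\cap H^\infty$. The proof of (\ref{eq:step}) applies to the part near $p$, with the discriminant replaced by the product of the values of $\partial f_s/\partial x$ over that part.

Define $\Lambda(R)$ using this part over $R'\le|y|\le R$. By (\ref{eq:local}) and Lemma \ref{l:dict}, $\Lambda(R_0)$ is the left side of (b), and $\Lambda(R)$ is the right side for very large $R$.
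\end{proof}

We have $\nu_{p,t}>0$ exactly when some torus at $(p,t)$ has $M>1$, that is, positive weight. So $\lambda_{p,t}>0$ is equivalent to $\rho_{p,t}+l_{p,t}>0$, and we get:

\begin{corollary}\label{c:plane}
In Theorem \ref{t:plane}{\rm(b)}, suppose that no singularity at infinity of $f_s$ tends to $(p,t_0)$. Then
\[ \mu_{p,t_0}(P)\ge\lambda_{p,t_0}+\rho_{p,t_0}+\tfrac23\,l_{p,t_0}. \]
In particular, a singularity at infinity can be removed with defect $1$ only if $\rho_{p,t_0}+l_{p,t_0}=1$. \qed
\end{corollary}

\section{Examples and optimality}\label{s:ex}

In all examples $t_0=0$. In the coordinates $(x,y)$, the point $p$ is the direction of the $y$-axis.

\begin{example}
The polynomial $x+x^ky$, $k\ge2$, has $\lambda=1$ and one torus at $p$, of type $(k,1)$. So $\rho=0$ and $l=k-1$. By Theorem \ref{t:plane}(a), a deformation of any degree with isolated critical points and no singularities at infinity has at least $(2k+1)/3$ critical points with values tending to $0$, counted with multiplicity. The vertical monodromy permutes $k$ points cyclically, so $\kappa\le1$ and Theorem \ref{t:vert} does not detect this.
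\end{example}

\begin{example}
Let $f=(x_1x_2-1)^e+x_2+x_1^{2e-2}\sum_{i\ge3}x_i^2$ with $e\ge2$, and let $p$ be as in \S\ref{s:inv}. With $u=x_1x_2-1$ and $u_i=x_1^{e-1}x_i$, we have $f=u^e+z(u+1)+\sum u_i^2$. So $\lambda=\nu=e-1$ and $\tau$ is the identity. The deformation $f+sx_1$ gives equality in Theorem \ref{t:vert} for every $n$. For $n=2$ the type is $(e,0)$, so $\rho=e-1$ and $l=0$. We get equality in Corollary \ref{c:plane}, and the coefficient of $\rho$ is optimal.
\end{example}

\begin{example}
Let $f_s=H+yH^M$, where $H=x^2-1+sy$ and $M\ge3$ is odd. The polar branches $1+MyH^{M-1}=0$ give $\lambda=2$ for all $s$. For $s=0$ there are two tori of type $(M,1)$, so $l=2(M-1)$. For $s\ne0$ there is one torus of type $(M,2)$, so $l=(M-1)/2$. In both cases $\rho=0$.

In the coordinates $(x,H)$ we have $f_s=H+H^M(H+1-x^2)/s$, which shows that $\mu_{p,0}(P)=M-1$. Thus Theorem \ref{t:plane} is an equality here, and it fails for any coefficient of $l$ larger than $2/3$.
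\end{example}

Iterating this construction shows that $2/3$ is also optimal in Corollary \ref{c:plane}. This holds even for deformations which are general-at-infinity in the sense of \cite{ST2}, that is, whose fibers are transverse to $H^\infty$ for $s\neq0$.

\begin{proposition}
Let $q=2^j$ with $j\ge1$, and let $f=H+yH^{2q-1}$ with $H=x^q-1$. Then $\lambda=q$, $\rho=0$ and $l=2q(q-1)$. There is a general-at-infinity deformation of constant degree with
\[ \mu_{p,0}(P)=\frac{4q^2-1}3=\lambda+\Big(\frac23+\frac1{6q}\Big)\,l . \]
\end{proposition}

\begin{proof}
The polynomial $f$ has no critical points. Its general fiber is $\bC$ minus $q$ points, and the zero fiber has $q$ additional lines. There are $q$ tori of type $(2q-1,1)$ at $p$. This gives the invariants.

Put $q_i=2^{j-i}$, $z_0=y$, $z_1=x$, and $z_{i+2}=z_{i+1}^2+\sigma_iz_i$ for $0\le i<j$. With $d=\deg f$ and $c_0=1$, consider the family of degree $d$
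\[ H=z_{j+1}-1,\qquad F=H+\sum_{i=0}^jc_iz_iH^{2q_i-1}+c_{j+1}y^d . \]
Its top form is $yx^{d-1}+c_{j+1}y^d$, so it is general-at-infinity when $c_{j+1}\ne0$. We switch on the parameters in the order $\sigma_0,c_1,\sigma_1,c_2,\dots,\sigma_{j-1},c_j,c_{j+1}$, each much smaller than the previous ones. The fibers over $|t|\le1$ stay reduced, so the critical points already created persist. At each step we count the new ones, which go to infinity with bounded value as the current parameter $s$ tends to $0$. They must tend to $p$, because the other point at infinity is non-singular.

We first show that, while $c_{j+1}=0$, every arc tending to $p$ with $F$ bounded has $H\to0$. Put $Z=\max(|z_0|,|H|+1)$, which tends to $\infty$. From $|z_{i+1}|^2\le|z_i|+|z_{i+2}|$ we get $|z_i|\le\sqrt{2Z}$ for $1\le i\le j$. If $H$ stayed away from $0$, this would give $F\sim z_0H^{2q-1}\to\infty$.

Suppose that the parameters up to $c_k$ are switched on, and $c_{k+1}$ is not. For $i\le k$, $z_i$ is a polynomial in the coordinates $(z_k,z_{k+1})$, whose top form is a multiple of $z_k^{2^{k-i}}$. Homogenising, we get
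\[ HF=H^2+\Psi_k(w,\xi,\eta),\qquad \eta=H^{2q_k},\quad w=z_k\eta,\quad \xi=z_{k+1}\eta, \]
where $\Psi_0=w$ and $\Psi_{k+1}=c_{k+1}w+\Psi_k((\xi\eta-w^2)/\sigma_k,w\eta,\eta^2)$. By induction, $R_k(w)=\Psi_k(w,0,0)$ has simple roots and the same degree as $\Psi_k$. So if $\xi,\eta=o(w)$ and $HF\to0$, then $w$ tends to a root of $R_k$.

In the next two steps $z_{k+2}=\varphi(H)$, where $\varphi$ is one of the $q_{k+1}$ branches of $(1+H)^{1/q_{k+1}}$.

{\em The step $s=\sigma_k$.} There is no critical point on $H=0$, since there $dF=dH$. Use the coordinates $(H,z_{k+1})$, with $z_k=(\varphi(H)-z_{k+1}^2)/s$. On an arc of new critical points, $z_k\to\infty$ and $z_{k+1}=o(z_k)$. So $w$ tends to a simple root $w_0$ of $R_k$. The derivative in $z_{k+1}$ gives $z_{k+1}=O(s)$, so $z_k\sim\varphi(0)/s$. The derivative in $H$ gives
\[ HF=2H^2+2q_kR_k'(w_0)\,w\,(1+o(1)). \]
Hence $w_0=0$ and $H^2\sim-(2q_k-1)c_kw$. So $H^{2q_k-2}$ has the same order as $s$. Put $s=\e^{2q_k-2}$ and $H=\e U$. Then
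\[ F/\e\to U+c_kU^{2q_k-1}(\varphi(0)-z_{k+1}^2), \]
and this limit has $2q_k-2$ Morse points. So the step creates $q_{k+1}(2q_k-2)=q_k(q_k-1)$ points.

{\em The step $s=c_{k+1}$.} On $H=0$ there is a critical point only if $k+1=j$, namely the Morse point $z_j=-1/s$. Off $H=0$, use the coordinates $(H,w)$ of level $k+1$. With $a=-c_k/\sigma_k$, we have
\[ \Psi_{k+1}=sw+a(w^2-\xi\eta)+\mbox{terms of degree at least }4 . \]
On an arc of new critical points $\xi,\eta=o(w)$, and $w$ tends to a multiple root of $R_k(-w^2/\sigma_k)$, that is, to $0$. The two critical equations give $w\sim-s/(2a)$ and $H^2\sim-s^2/(4a)$. Put $H=sU$ and $w=sV$. Then $F/s\to U+(V+aV^2)/U$, which has two Morse points. So the step creates $q_k$ points, and one more if $k+1=j$.

{\em The step $s=c_{j+1}$.} By Theorem \ref{t:exact}, this step creates nothing if, for $c_{j+1}=0$, no branch of $\{dF\wedge dz_0=0\}$ tends to $p$ with $F$ bounded. Take an arc tending to $p$ with $F$ bounded, and use the coordinates $(H,v)$ with $v=z_j\to\infty$. We have $F_v=H\,\partial_w\Psi_j\to0$ and $\partial_Hz_0=o(\partial_vz_0)$. If $H\equiv0$ on the arc, then $F_H=1+c_jv$. Otherwise
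\[ F_H=1+v\,\big(2\,\partial_w\Psi_j-\Psi_j/w+o(1)\big). \]
Here the bracket tends to $2R_j'(w_0)$ if $w_0\neq0$, and to $R_j'(0)$ if $w_0=0$. In all cases $F_H\to\infty$, so $dF\wedge dz_0\ne0$.

All the points found have values tending to $0$. Their number is $1+\sum_{k<j}q_k^2=(4q^2-1)/3$.

Finally, the critical values of $F$ are the roots of the discriminant of the homogenised $F-t$, which is a polynomial in $t$ and in the parameters. Our count is the order at $t=0$ of the coefficient of its lexicographically lowest monomial in the parameters. Replace the parameters by powers of $s$ with rapidly increasing exponents. The same monomial then gives the lowest power of $s$, and we obtain the required one-parameter deformation.
\end{proof}

\end{document}
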